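\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\sqle}{\sqsubseteq}

\title{Lambda theories of effective lambda models are never recursively enumerable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Berline, Manzonetto and Salibra proved that an effective model of the untyped $\lambda$-calculus cannot have a recursively enumerable (r.e.) order theory, that its equational theory differs from $\lambda\beta$ and $\lambda\beta\eta$, and that under a finiteness hypothesis its equational theory is not r.e. We obtain all three statements from a one-line inequality and one diagonalization, without Selinger's unorderability theorem. The argument needs no finiteness hypothesis, and so proves their conjecture that no effective model has an r.e.\ equational theory. It also applies to all graph models, effective or not.
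\end{abstract}

\section{Introduction}

A model $\cD$ of the $\lambda$-calculus built from a domain determines two relations on terms: its equational theory $\Eq(\cD)$ and its order theory $\Ord(\cD)$. Honsell and Ronchi Della Rocca \cite{HR} asked whether the equational theory of a Scott-continuous model can be $\lambda\beta$ or $\lambda\beta\eta$. Both theories are recursively enumerable (r.e.), which suggests asking whether such a model can have an r.e.\ theory at all. Berline \cite{Berline} conjectured a negative answer for graph models.

Berline, Manzonetto and Salibra \cite{BMS07,BMS09} approached the question through \emph{effective} models. Their main theorem says that, for a non-trivial effective model $\cD$:
\begin{itemize}
\item[(i)] $\Ord(\cD)$ is not r.e.;
\item[(ii)] $\Eq(\cD)$ is neither $\lambda\beta$ nor $\lambda\beta\eta$;
\item[(iii)] $\Eq(\cD)$ is not r.e., provided that the value of some term has only finitely many $\lambda$-definable elements below it.
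\end{itemize}
They show that interpretation is computable and that all normal forms have decidable values, and then apply theorems of Scott and of Visser \cite{Visser} on r.e.\ sets of terms. To pass from (i) to (ii) they need Selinger's theorem \cite{Selinger} that the term algebras of $\lambda\beta$ and $\lambda\beta\eta$ carry no non-trivial compatible partial order. That step is special to these two theories, and the removal of the proviso in (iii) is left as Conjecture~4 in \cite{BMS09}. Carraro and Salibra \cite{CS} later took up order theories of extensional reflexive Scott domains. We know of no earlier proof of the conjecture, nor of a proof of (ii) which avoids Selinger's theorem.

It turns out to be easier to treat the equational theory directly. We prove the following.
\begin{enumerate}
\item If $\cD$ is a non-trivial effective model, then no consistent r.e.\ $\lambda$-theory contains $\Eq(\cD)$. Statements (i)--(iii) follow at once (Theorem~\ref{main}).
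\item The same holds for every graph model (Theorem~\ref{graph}). This proves Berline's conjecture.
\end{enumerate}

The whole argument rests on one observation. Let $\bT,\bF$ be the Booleans and let $A$ be a fixed point of $XX$. If $X\sqle\bF$, then
\[
A \;=\; XXA \;\sqle\; X\bF A \;\sqle\; \bF\bF A \;=\; A .
\]
So the \emph{equation} $A=X\bF A$ holds whenever $X\sqle\bF$, whereas for $X=\bT$ it reads $\bT=\bF$.

The idea of obtaining an equation by squeezing a term between two convertible ones is taken from Selinger \cite{Selinger}. He constructs a term $B$ with $Bxxxy=_\beta Bxyyy$, and the hard part of his proof is to show that the middle term $Bxxyy$ is not convertible to them. Our equation calls for no such analysis, since one of its instances is an outright contradiction. The diagonalization is that of Scott and Visser, and the use of the co-r.e.\ set of terms below a normal form comes from \cite{BMS07}. We prove what we need of both, and quote only textbook facts.

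\section{Preliminaries}

\subsection{Lambda calculus and lambda models}

Our notation is that of \cite{Bare}. In particular $\Lambda^o$ is the set of closed terms, $\underline{n}$ is the $n$-th numeral, and
\[
\bI\equiv\lambda x.x,\qquad \bT\equiv\lambda xy.x,\qquad \bF\equiv\lambda xy.y,\qquad \Omega\equiv(\lambda x.xx)(\lambda x.xx).
\]
We fix a closed term $\bY$ such that $\bY M=_\beta M(\bY M)$ for all $M$. A \emph{$\lambda$-theory} is a congruence on terms containing $\beta$-conversion. It is \emph{inconsistent} if it equates all terms, which happens as soon as it equates $\bT$ and $\bF$.

An \emph{ordered model} is a $\lambda$-model $\cD$ with a partial order $\sqle$ for which application is monotone in both arguments. It is \emph{non-trivial} if it has at least two elements. We write $M^\cD_\rho$ for the value of $M$ in the environment $\rho$, and omit $\rho$ when $M$ is closed. The theories $\Eq(\cD)$ and $\Ord(\cD)$ consist of the pairs $(M,N)$ such that $M^\cD_\rho=N^\cD_\rho$, respectively $M^\cD_\rho\sqle N^\cD_\rho$, for all $\rho$. If $\cD$ is non-trivial, then $\Eq(\cD)$ is a consistent $\lambda$-theory.

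A \emph{reflexive cpo} is a cpo $D$ with continuous maps $\Ap:D\to[D\to D]$ and $\lambda:[D\to D]\to D$ such that $\Ap\circ\lambda=\mathrm{id}$. It is an ordered model, with $u\cdot v=\Ap(u)(v)$ and $(\lambda x.M)^\cD_\rho=\lambda(v\mapsto M^\cD_{\rho[x:=v]})$.

\subsection{Effective domains}

The following is standard \cite[Chapter~10]{SLG}. An \emph{effective domain} is a Scott domain whose compact elements are numbered so that the relations ``$a,b$ have an upper bound'' and ``$d=a\sqcup b$'' are decidable. Compact elements are always handled through their numbers. An element $v$ is \emph{r.e.}, or \emph{decidable}, if the set of compact elements below $v$ is so. The order on compact elements is decidable, so compact elements are decidable.

For compact $a,b$, the step function $[a,b]$ takes the value $b$ above $a$ and $\bot$ elsewhere. Thus $[a,b]\sqle f$ if and only if $b\sqle f(a)$. The continuous functions between two effective domains form an effective domain. Its compact elements are the joins of bounded finite sets of step functions, numbered by these finite sets. Hence a continuous function $f$ is r.e.\ exactly when the relation $b\sqle f(a)$ between compact elements is r.e.

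\subsection{Covers by r.e.\ sets of lambda terms}

The next lemma is a form of Visser's finite intersection property \cite{Visser}. Its proof is the usual diagonal proof of Scott's undecidability theorem \cite[Theorem~6.6.2]{Bare}.

\begin{lemma}\label{cover}
Let $R_1,\dots,R_k$ be r.e.\ sets whose union is $\Lambda^o$, and let $N_1,\dots,N_k\in\Lambda^o$. Then, for some $i$, the set $R_i$ contains a term $\beta$-convertible to $N_i$.
\end{lemma}

\begin{proof}
List $\Lambda^o$ effectively as $P_0,P_1,\dots$. Given $n$, enumerate the $k$ sets in parallel until $P_n\underline{n}$ appears in one of them, say in $R_{g(n)}$. The function $g$ is total and computable, hence $\lambda$-definable \cite[Section~6.3]{Bare}. Composing with a finite case distinction, we get a closed term $P_h$ such that $P_h\underline{n}=_\beta N_{g(n)}$ for all $n$. Then $P_h\underline{h}$ lies in $R_{g(h)}$ and is convertible to $N_{g(h)}$. \qed
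\end{proof}

\section{Effective lambda models}

We first give the part of the argument which uses only the order. We then check that effective models satisfy its hypothesis.

\begin{proposition}\label{key}
Let $\cD$ be an ordered model. Suppose that some r.e.\ set $S\subseteq\Lambda^o$ contains every closed $X$ with $X^\cD\not\sqle\bF^\cD$, and contains no term $\beta$-convertible to $\bF$. Then every r.e.\ $\lambda$-theory $\cT\supseteq\Eq(\cD)$ is inconsistent.
\end{proposition}

\begin{proof}
Put $A_X\equiv\bY(XX)$ and consider the r.e.\ set
\[
R=\{X\in\Lambda^o : A_X=_\cT X\bF A_X\}.
\]
If $X\in\Lambda^o\setminus S$, then $X^\cD\sqle\bF^\cD$, so in $\cD$ we have
\[
A_X \;=\; XXA_X \;\sqle\; X\bF A_X \;\sqle\; \bF\bF A_X \;=\; A_X ,
\]
and therefore $X\in R$. Thus $R\cup S=\Lambda^o$. Apply Lemma~\ref{cover} to the sets $R,S$ and the terms $\bT,\bF$. As $S$ contains no term convertible to $\bF$, some $X\in R$ is convertible to $\bT$. For this $X$,
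\[
\bT \;=_\beta\; XXA_X \;=_\beta\; A_X \;=_\cT\; X\bF A_X \;=_\beta\; \bF ,
\]
so $\cT$ is inconsistent. \qed
\end{proof}

The following two notions are those of \cite{BMS07}.

\begin{definition}\label{effective}
A reflexive cpo $\cD=(D,\Ap,\lambda)$ is \emph{weakly effective} if $D$ is an effective domain and the maps $\Ap$ and $\lambda$ are r.e. It is \emph{effective} if, in addition:
\begin{itemize}
\item[(a)] $de_1\cdots e_n$ is decidable whenever $d$ is compact and $e_1,\dots,e_n$ are decidable;
\item[(b)] $\lambda(f)$ is decidable whenever $f$ is r.e.\ and maps compact elements to decidable ones.
\end{itemize}
\end{definition}

\begin{lemma}\label{computable}
If $\cD$ is weakly effective, then the relation $d\sqle M^\cD$, between compact elements $d$ and closed terms $M$, is r.e. If $\cD$ is effective, then $\bF^\cD$ is decidable.
\end{lemma}

\begin{proof}
Let $a,b,d,a_i,b_i$ range over compact elements, $s$ over compact functions, and $\rho$ over environments with compact values, all but finitely many of which are $\bot$. By algebraicity and continuity,
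\begin{align*}
d\sqle x^\cD_\rho &\iff d\sqle\rho(x),\\
d\sqle (MN)^\cD_\rho &\iff \exists a,b:\ d\sqle a\cdot b,\ \ a\sqle M^\cD_\rho,\ \ b\sqle N^\cD_\rho,\\
d\sqle (\lambda x.M)^\cD_\rho &\iff \exists s=\textstyle\bigsqcup_{i<n}[a_i,b_i]:\ d\sqle\lambda(s),\ \ b_i\sqle M^\cD_{\rho[x:=a_i]}\ (i<n).
\end{align*}
The condition $d\sqle\rho(x)$ is decidable. The conditions $d\sqle a\cdot b$ (that is, $[b,d]\sqle\Ap(a)$) and $d\sqle\lambda(s)$ are r.e.\ by weak effectivity. Read from right to left, the equivalences thus form an r.e.\ set of rules, each with finitely many premises. By induction on $M$, these rules derive exactly the true statements $d\sqle M^\cD_\rho$. Enumerating the derivations proves the first claim.

For the second, (b) applied to the identity shows that $\bI^\cD$ is decidable. The constant map $f$ with value $\bI^\cD$ is then r.e.\ and has decidable values. By (b) again, $\bF^\cD=\lambda(f)$ is decidable. \qed
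\end{proof}

\begin{theorem}\label{main}
Let $\cD$ be a non-trivial effective model or, more generally, a non-trivial weakly effective model in which $\bF^\cD$ is decidable. Then no consistent r.e.\ $\lambda$-theory contains $\Eq(\cD)$. In particular:
\begin{itemize}
\item[(i)] $\Ord(\cD)$ is not r.e.;
\item[(ii)] $\Eq(\cD)$ is neither $\lambda\beta$ nor $\lambda\beta\eta$;
\item[(iii)] $\Eq(\cD)$ is not r.e.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S=\{X\in\Lambda^o : X^\cD\not\sqle\bF^\cD\}$. A closed term $X$ is in $S$ if and only if some compact $d$ satisfies $d\sqle X^\cD$ and $d\not\sqle\bF^\cD$. So $S$ is r.e.\ by Lemma~\ref{computable}. It contains no term convertible to $\bF$, and Proposition~\ref{key} gives the first assertion.

Since $\Eq(\cD)$ is consistent, (iii) follows. This gives (ii), because $\lambda\beta$ and $\lambda\beta\eta$ are r.e. It also gives (i), because $\Eq(\cD)$ is the intersection of $\Ord(\cD)$ with its converse. \qed
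\end{proof}

The statement in \cite[Theorem~4]{BMS07} has one more clause, which serves there as a step in the proof. We have not needed it, but it follows from the same two lemmas.

\begin{proposition}
Let $\cD$ be weakly effective, and let $M_1,\dots,M_k$ be closed terms with decidable values. Let $C$ be the set of closed terms $X$ such that $X^\cD\sqle M_i^\cD$ for all $i$, and let $U$ be the set of unsolvable terms in $C$. Then $C$ and $U$ are non-empty, co-r.e., and closed under $\beta$-conversion within $\Lambda^o$.
\end{proposition}

\begin{proof}
The sets $R_i=\{X\in\Lambda^o : X^\cD\not\sqle M_i^\cD\}$ are r.e., for the same reason as $S$ above. So is the set $R_0$ of closed solvable terms. All these sets are closed under conversion, and $C$ and $U$ are the complements of $R_1\cup\dots\cup R_k$ and $R_0\cup\dots\cup R_k$. Since $\Omega\notin R_0$ and $M_i\notin R_i$, Lemma~\ref{cover} shows that $R_0,\dots,R_k$ do not cover $\Lambda^o$. \qed
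\end{proof}

\section{Which other models does the argument cover?}

Proposition~\ref{key} does not mention continuity. The proof of Theorem~\ref{main} therefore applies unchanged to any non-trivial ordered model on an effective domain for which the two conclusions of Lemma~\ref{computable} hold. Effectivity for the stable and strongly stable semantics is only outlined in \cite{BMS07}, but these two properties are among those it is taken to provide. Granting them, the separate argument given there for those semantics is no longer needed.

For graph models we can dispense with effectivity altogether. Write $A^*$ for the set of finite subsets of $A$. A \emph{partial pair} $\cA$ is a set $A$ with a partial injection $c_\cA:A^*\times A\rightharpoonup A$. Terms denote subsets of $A$, by the clauses $x^\cA_\rho=\rho(x)$ and
\begin{align*}
(MN)^\cA_\rho&=\{\alpha : c_\cA(a,\alpha)\in M^\cA_\rho\text{ for some finite }a\subseteq N^\cA_\rho\},\\
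(\lambda x.M)^\cA_\rho&=\{c_\cA(a,\alpha) : \alpha\in M^\cA_{\rho[x:=a]}\},
\end{align*}
where $(a,\alpha)$ ranges over the domain of $c_\cA$. For example,
\begin{equation}\label{false}
\bF^\cA=\{c_\cA(a,c_\cA(b,\gamma)) : \gamma\in b\text{, both values of $c_\cA$ being defined}\}.
\end{equation}
A \emph{graph model} is a pair with $A$ infinite and $c_\cA$ total. Its powerset is then a reflexive cpo, with the interpretation just given. We write $\cA\le\cB$ if $A\subseteq B$ and $c_\cB$ extends $c_\cA$.

The proof below borrows the reduction to finite pairs from \cite{BMS07}, and the completion of a pair from Longo \cite{Longo}.

\begin{theorem}\label{graph}
If $\cG$ is any graph model, then no consistent r.e.\ $\lambda$-theory contains $\Eq(\cG)$. In particular, neither $\Eq(\cG)$ nor $\Ord(\cG)$ is r.e.
\end{theorem}

\begin{proof}
Let $M$ be closed. Unfolding the three clauses, a statement $\alpha\in M^\cB$ is true exactly when it has a finite derivation. Such a derivation mentions finitely many elements and finitely many values of $c_\cB$, and it stays valid in every pair having these elements and values. Hence $\cA\le\cB$ implies $M^\cA\subseteq M^\cB$, and each element of $M^\cB$ lies in $M^\cA$ for some finite $\cA\le\cB$.

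We apply Proposition~\ref{key} to
\[
S=\{X\in\Lambda^o : X^\cA\not\subseteq\bF^\cA\text{ for some finite partial pair }\cA\}.
\]
This set is r.e., because the finite pairs can be listed up to isomorphism and $X^\cA$ can be computed from $X$ and $\cA$.

Suppose that $\alpha\in X^\cG\setminus\bF^\cG$. Then $\alpha\in X^\cA$ for some finite $\cA\le\cG$, and $\alpha\notin\bF^\cA$ because $\bF^\cA\subseteq\bF^\cG$. So $X\in S$.

Suppose now that $X=_\beta\bF$, and let $\cA$ be a finite pair. Extend $\cA$ to a graph model $\cE$ by adding a countably infinite set of new elements, and mapping all the arguments outside the domain of $c_\cA$ injectively to new elements. A value of $c_\cE$ then lies in $A$ only if its argument lies in the domain of $c_\cA$. Using this twice in (\ref{false}) gives $\bF^\cE\cap A\subseteq\bF^\cA$. Therefore
\[
X^\cA\;\subseteq\; X^\cE\cap A\;=\;\bF^\cE\cap A\;\subseteq\;\bF^\cA .
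\]
As $\cA$ was arbitrary, $X\notin S$. \qed
\end{proof}

In particular the least equational theory of a graph model, whose existence is due to Bucciarelli and Salibra \cite{BS}, is not r.e. Theorems~\ref{main} and~\ref{graph} thus prove Conjectures 2--4 of \cite{BMS09}. They do not settle the question for arbitrary reflexive cpos.

\begin{remark}
There is a reason for stating Theorem~\ref{main} under the weaker hypothesis. Let $\cG$ be a graph model on $\nat$ such that $c_\cG$ is computable and has decidable range. It is weakly effective, and $\bF^\cG$ is decidable by (\ref{false}), so Theorem~\ref{main} applies to it. Such models are counted as effective in \cite{BMS07}, yet they fail condition (b) if it is read literally. Indeed, let $K$ be r.e.\ and undecidable, and put $f(Z)=Z\cap K$. Then $f$ is r.e.\ and maps finite sets to finite sets, but $c_\cG(\{n\},n)\in\lambda(f)$ if and only if $n\in K$. The premise of (b) should presumably ask that $f(e)$ be decidable \emph{uniformly} in the compact element $e$. The two maps used in Lemma~\ref{computable} meet this requirement, so our proof is valid under either reading.
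\end{remark}

\end{document}
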